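# Complex orientations of plane real pseudoholomorphic curves that are far from algebraic ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orevkov proved two inequalities for the complex orientations of separating real algebraic curves of odd degree in $\mathbb{RP}^2$, and found real pseudoholomorphic curves which violate one of them by $1$. We show that for pseudoholomorphic curves of degree $m$ each of the two inequalities can fail by $m^2/72-O(1)$, a fixed proportion of the genus. Thus the algebraic and the symplectic restrictions on complex orientations already differ in the leading term. The first inequality fails in this way for curves without parallel ovals, which answers Orevkov's question on swappings in the negative. The second one fails already for curves with only two ovals fewer than the Harnack bound.

## 1. Introduction

A *real pseudoholomorphic curve* will mean a smooth closed symplectic surface $A\subset\mathbb{CP}^2$ invariant under the complex conjugation $\operatorname{conj}$. Such a surface is holomorphic for some tame anti-invariant almost complex structure (see [9], [13, §1]). If its homological degree is $m$, it is connected of genus $g_m=(m-1)(m-2)/2$. Non-singular real algebraic curves are examples.

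The curve is *separating* if its real locus $\mathbb RA$ cuts it into two halves. The boundary orientation of a half is then a *complex orientation* of $\mathbb RA$. The isotopy type of $\mathbb RA$ with this orientation is the *complex scheme* of $A$.

Let $A$ be separating of odd degree $m$. Then $\mathbb RA$ consists of a pseudo-line $J$ and $l=g_m-2s$ ovals. An oval is *even* or *odd* according to the parity of the number of ovals around it. It is *positive* if it is homologous to $-2J$ in the Möbius band which it bounds, and *negative* otherwise. Write $\Lambda^{\rm p}_\pm$ for the numbers of positive and negative even ovals, and $\Lambda^{\rm n}_\pm$ for those of odd ovals. Put
$$
r_0=\Lambda^{\rm p}_++\Lambda^{\rm n}_-+1,\qquad r_1=\Lambda^{\rm n}_++\Lambda^{\rm p}_-,\qquad K_m=\frac{m^2-1}8 .
$$
Orevkov [13, Theorem 1.1] proved that, if $A$ is algebraic and $m\ge3$, then
$$
r_0\ge K_m-s\qquad\text{and}\qquad r_1\ge K_m-s. \tag{1}
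$$
We call $\Delta_i=K_m-s-r_i$ the *defects* of $A$. A complex scheme with a positive defect is algebraically unrealizable in degree $m$.

In [13], pseudoholomorphic curves with $\Delta_0=1$ are constructed for all $m\equiv9 \bmod 12$. These curves only just miss (1), and a local operation repairs them. Call two ovals *parallel* if they bound an annulus containing no other oval. If parallel ovals have opposite signs, reversing both of them again gives the complex scheme of a pseudoholomorphic curve ([13, Proposition 6.1], based on [2]). This operation is called *swapping*.

Orevkov asked whether every separating pseudoholomorphic curve can be made to satisfy (1) by swappings [13, Question 1.7]. A positive answer would mean that (1) is essentially a symplectic restriction. Our main result shows that it is not, even asymptotically. Complex schemes are written in Viro's notation [17], and $n\times S$ denotes $n$ copies of $S$ lying outside each other.

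**Theorem 1.1.** *Let $d\ge5$ be odd, $h=(d^2-9)/8$, and $P=3(d-1)(d-3)/8$. There is a separating real pseudoholomorphic curve of degree $m=3d$ with the complex scheme*
$$
J\sqcup (d^2)_-\sqcup 1_-\langle (2h)_+\sqcup h_-\rangle\ \sqcup\ h\times 1_-\langle 2_+\sqcup 1_-\rangle\ \sqcup\ P\times 1_-\langle 3_+\sqcup 1_-\rangle. \tag{2}
$$
*It has no parallel ovals, and $\Delta_0=h=(m^2-81)/72$.*

For $m=15$ this curve has $l=55$, $s=18$ and $r_0=8$, while (1) demands $r_0\ge10$. In general, at least $h$ ovals of (2) must be reversed before it can become the complex scheme of an algebraic curve of degree $m$.

**Corollary 1.2.** *The answer to [13, Question 1.7] is negative in every degree $m\ge15$ with $m\equiv3\bmod 6$.*

The congruence condition does not matter in large degrees.

**Theorem 1.3.** *For each odd $m\ge15$ there is a separating real pseudoholomorphic curve of degree $m$ such that*
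$$\max(\Delta_0,\Delta_1)\ge m^2/72-28m$$
*holds for this curve and for every curve obtained from it by swappings.*

The examples of [13] satisfy the second inequality in (1), and they have $s\approx m^2/9$. Neither feature is necessary.

**Theorem 1.4.** *Let $d$ and $h$ be as in Theorem 1.1. Let $s$ and $n$ be integers with*
$$1\le n\le\min(h,2s),\qquad n\equiv s \bmod 2,\qquad n+s<d^2 .$$
*Then there is a separating real pseudoholomorphic curve of degree $m=3d$ with $g_m-2s$ ovals and $\Delta_1=n$.*

**Remark 1.5.** The case $s=n=1$ gives algebraically unrealizable complex schemes of $(M-2)$-curves, starting from degree $15$. The case $s=n=h$ gives $\Delta_1=(m^2-81)/72$.

For $n=2s$, with $s$ even, we get $r_1=K_m-3s$. The coefficient of $s$ in (1) comes from Gabard's bound [8] for the degree of a separating morphism. The older bound of Ahlfors [1] corresponds to $K_m-2s$. Even this weaker inequality therefore fails for pseudoholomorphic curves.

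**Remark 1.6.** Our results concern oriented isotopy types. We do not prove that the underlying unoriented types are algebraically unrealizable, and none of our examples has $s=0$.

**Question 1.7.** Does (1) hold for pseudoholomorphic curves with $s=0$? What is the upper limit of $\Delta_i/m^2$ over all separating pseudoholomorphic curves? By the above, it lies between $1/72$ and $1/8$.

## 2. Doubling and tripling of real curves

This section relates the construction to earlier work. The proofs do not depend on it.

**Earlier examples.** Before [13], algebraic and pseudoholomorphic realizability had been separated for plane curves with an additional line or symmetry, and for curves on ruled surfaces [3, 4, 7, 14, 15, 18]. The Abel–Jacobi argument behind (1) has since been applied to separating morphisms and totally real pencils [10]. We know of no earlier inequality for non-singular plane projective curves whose failure in the pseudoholomorphic category is of order $m^2$.

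**Multiple curves.** Perturbation of a double curve goes back to Wiman [19], and its pseudoholomorphic version is exploited in [12]. The tripling of an $M$-curve is the construction of [13], which is our starting point. There, all the intersections of the three copies are placed on the pseudo-line, and each oval becomes three parallel ovals. Our use of words to encode three sheets over a real circle is a form of Orevkov's braid method [11].

**The new ingredients.** There are two. First, we triple a curve with solitary nodes and bring branch points of two sheets to these nodes. A node then produces five ovals, and four of them are counted by the same $r_i$. This gains one unit of defect per node. Second, we let the sheets intersect along many ovals at once. A relation in a free group allows us to remove all parallel ovals in this way without losing the gain.

## 3. Signs and local models

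**Signs of components.** Let $A$ be separating of odd degree. Orient $\mathbb{RP}^2\setminus\mathbb RA$ so that the orientation changes across $\mathbb RA$; we call this a *chessboard orientation*. The two sides of a component $V$ of $\mathbb RA$ induce the same boundary orientation on $V$. Set $\sigma(V)=1$ if it is the complex orientation, and $\sigma(V)=-1$ otherwise. We choose the chessboard orientation so that $\sigma(J)=1$.

For an outermost oval $O$, the boundary orientations satisfy $2[J]+[O]=0$ in the Möbius band bounded by $O$. The chessboard orientation is reversed at each further level of nesting. Hence, as in [13, §4], $r_0$ counts the components with $\sigma=1$, and $r_1$ counts those with $\sigma=-1$.

**Solitary nodes.** Let $(u,v)$ be local holomorphic coordinates with $\operatorname{conj}(u,v)=(\bar v,\bar u)$. Orient the real plane $v=\bar u$ by the complex coordinate $u$. A *solitary node* is a transverse intersection of two conjugate branches. When it is smoothed to a small oval, each branch gives an annulus bounded by this oval, and so orients it.

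**Lemma 3.1.** *A branch with slope $dv/du=\mu$ orients the oval clockwise if $|\mu|<1$, and counterclockwise if $1<|\mu|\le\infty$. In real coordinates $(x,w)$, a branch with slope $dw/dx=\lambda$ orients the oval counterclockwise if and only if $\operatorname{Im}\lambda>0$.*

*Proof.* For the smoothing $uv=t$ with $t>0$, the branch $v=0$ gives the annulus $|u|\ge\sqrt t$, and the branch $u=0$ gives $|u|\le\sqrt t$. This settles $\mu=0$ and $\mu=\infty$. The other cases follow by continuity. For the last assertion put $u=x+iw$ and $v=x-iw$, so that $\mu=(1-i\lambda)/(1+i\lambda)$. ∎

**The curve to be tripled.** We use Harnack curves with some ovals contracted to points. The following facts are classical.

**Lemma 3.2.** *Let $d\ge3$ be odd. There is a real algebraic curve of degree $d$ with the complex scheme $J\sqcup(K_d)_-\sqcup(g_d-K_d)_+$. Given any set of ovals of this scheme, there is an irreducible real curve $C$ of degree $d$ such that:*

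- *the chosen ovals are replaced by solitary nodes, and $C$ has no other singularities;*
- *smoothing the nodes to ovals restores the given complex scheme;*
- *some real line $L$ meets $C$ transversally at $d$ points of $J$.*

*Proof.* Consider the map $t\mapsto(t^d:(1-t)^d:1)$. If $t\ne t'$ have the same image, then $|t|=|t'|$ and $|1-t|=|1-t'|$, so $t'=\bar t$. This happens exactly when the angles of the triangle $0,1,t$ are positive multiples of $\pi/d$. There are $g_d$ such pairs $\{t,\bar t\}$. By the genus formula they give $g_d$ solitary nodes, and there are no other singularities.

These properties persist when $t^d$ is replaced by a nearby polynomial with $d$ distinct real roots. We take the corresponding coordinate line for $L$. By Brusotti's theorem [5], any set of nodes can be smoothed to small ovals while the others are kept. If all are smoothed, we get an $M$-curve without nests. The Rokhlin–Mishachev formula [16] then says that the number of positive ovals minus the number of negative ones is $g_d-2K_d$. ∎

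The normalization of $C$ is an $M$-curve, so its closed half $C_+$ is a sphere with holes. A *component* of $\mathbb RC$ will mean $J$ or an oval. For a node $q$, let $\sigma(q)$ be the sign of the oval obtained by smoothing $q$.

Let $\nu$ be the pull-back of $\mathcal O(d)$ to the normalization. It is a real line bundle of degree $d^2$. If $f$ is a real equation of $C$, then $df$ identifies $\nu$ with the normal bundle of $C$ away from the nodes.

**Three sheets along a real component.** To three distinct points $w_1,w_2,w_3$ of a fibre of $\nu$ we assign
$$
\psi=\frac{w_1-w_2}{w_3-w_2}\in\mathbb C\setminus\{0,1\}.
$$
In the group $F=\pi_1(\mathbb C\setminus\{0,1\},-1)$, let $a$ be the counterclockwise unit circle, pushed inwards near $1$. Let $b$ be the clockwise unit circle, pushed outwards near $1$. Put $c=(ab)^{-1}$. Then $a,b,c$ are positive simple loops around $0,\infty,1$ respectively, and
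$$
F=\langle a,b,c\mid abc=1\rangle .
$$

An *admissible word* for a component $V$ of $\mathbb RC$ is a word $W$ in the letters $a,b$, or in the letters $a,c$, without inverses. Its length must be odd if $V=J$ and even otherwise. Let $e(W)$ be the number of letters $a$ minus the number of other letters.

Near $V$, choose a holomorphic coordinate $x$ on $C$, defined modulo $1$, such that $V=\{\operatorname{Im}x=0\}$ and $C_+=\{\operatorname{Im}x\ge0\}$. Choose a real holomorphic fibre coordinate $w$ on $\nu$. If $V=J$, the point $(x+1,w)$ is identified with $(x,-w)$. We associate to $W$ three holomorphic sections of $\nu$ near $V$.

If $W$ is empty, they are three distinct real constants $w_1,w_2,w_3$, in any order.

Otherwise, choose a real analytic function $\theta$ with $\theta(x+1)=\theta(x)+\pi e(W)$ which, during a period, crosses $\pi\mathbb Z$ once for each letter of $W$, in the given order. The crossings are transverse. They go upwards for the letter $a$ and downwards for the other letter. Put $\varphi=e^{i\theta}$ and
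$$
(w_1,w_2,w_3)=
\begin{cases}(\varphi,\,0,\,\varphi^{-1})&\text{for a word in }a,b,\\ (0,\,\varphi,\,\varphi^{-1})&\text{for a word in }a,c.\end{cases} \tag{3}
$$
For a power of $a$, either line may be used.

The union of the three graphs is conjugation invariant. Its real locus consists of the circle $w=0$ and one solitary node for each letter, at $w=\pm1$. *Two consecutive nodes lie on opposite sides of $w=0$ if and only if their letters are equal.* Adding $\pi$ to $\theta$ exchanges the sides.

**Lemma 3.3.** *The three sections are pairwise distinct for small $\operatorname{Im}x>0$. Along a circle $\operatorname{Im}x=\mathrm{const}>0$, the loop $\psi$ is freely homotopic to $W$, and $\arg(w_1-w_2)$ increases by $\pi e(W)$.*

*Proof.* Only the assertion on $\psi$ for non-empty $W$ needs proof. In the first case of (3) we have $\psi=e^{2i\theta}$. For real $x$ it moves on the unit circle and passes through $1$ once for each letter. For small $\operatorname{Im}x>0$, this passage is pushed inwards if $\theta'>0$ and outwards if $\theta'<0$. This gives $W$.

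In the second case, $\psi$ is the image of $e^{2i\theta}$ under $z\mapsto z/(z-1)$. This map fixes $0$ and exchanges $1$ and $\infty$. It therefore acts on $H_1$ as the automorphism $a\mapsto a$, $b\mapsto c$ does. By Nielsen's theorem $\operatorname{Out}(F)=GL_2(\mathbb Z)$, the two also act in the same way on conjugacy classes. ∎

**Three sheets at a node.** Let $p(u)=u+O(u^2)$ be a polynomial with simple roots, all in $|u|<1/2$. Let $\bar p$ be the polynomial with conjugate coefficients. Fix $\kappa>0$ such that $\kappa^2|u^2p(u)|<1$ for $|u|\le1$. For $\varepsilon>0$ put $\eta=\kappa\varepsilon$, and consider in the bidisk $|u|,|v|\le1$ the smooth curves
$$
Q=\{uv=\varepsilon\},\qquad B=\{v^2=\eta^2p(u)\},\qquad \bar B=\{u^2=\eta^2\bar p(v)\}. \tag{4}
$$

**Lemma 3.4.** *For small $\varepsilon$, the curve $Q$ is disjoint from $B\cup\bar B$, and $B\cap\bar B$ consists of four solitary nodes inside the oval $\mathbb RQ$. When they are smoothed to ovals, $B$ orients three of these clockwise and one counterclockwise.*

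*Proof.* On $B$ we have $|uv|^2=\varepsilon^2\kappa^2|u^2p(u)|<\varepsilon^2$. So $B$ misses $Q$, and by symmetry so does $\bar B$.

On $B\cap\bar B$ we have $|v|^2=O(\eta^2|u|)$ and $|u|^2=O(\eta^2|v|)$, whence $u,v=O(\eta^2)$. After the substitution $(u,v)=\eta^2(u',v')$, the equations converge as $\varepsilon\to0$ to
$$v'^2=u',\qquad u'^2=v'.$$
This system has four solutions, namely $(0,0)$ and $(\zeta,\bar\zeta)$ with $\zeta^3=1$. All are simple and real, so the same holds for small $\varepsilon$. They lie inside $\mathbb RQ$ because $\eta^2\ll\sqrt\varepsilon$.

The absolute value of the slope of $B$ tends to $1/2$ at three of these points. It is infinite at the origin. Now apply Lemma 3.1. ∎

## 4. The tripling construction

**Proposition 4.1.** *Let $C$ be as in Lemma 3.2, with at least one node. Assign an admissible word $W_V$ to each component $V$ of $\mathbb RC$. Suppose that an integer $N$ satisfies the following conditions:*

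1. *$2N$ is at least three times the number of nodes;*
2. *in $F$, the element $a^N$ is a product of conjugates of the words $W_V$, one for each $V$;*
3. *$d^2=2N-\sum_V e(W_V)$.*

*Then there is a separating real pseudoholomorphic curve $A$ of degree $3d$ whose real locus is close to $\mathbb RC$ and consists of the following pieces.*

(a) *If $W_V$ is non-empty: the component $V$, with sign $\sigma(V)$, and one small empty oval for each letter, placed at the corresponding node of* (3). *This oval has sign $-\sigma(V)$ for the letter $a$, and $\sigma(V)$ for the other letter.*

(b) *If $W_V$ is empty: three parallel copies of $V$. At our choice, either all three or exactly one of them has sign $\sigma(V)$.*

(c) *For each node $q$: an oval of sign $-\sigma(q)$ containing four empty ovals. Three of these have sign $-\sigma(q)$ and one has sign $\sigma(q)$.*

Here, and in the rest of the paper, the sign of a component means $\sigma$.

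*Proof.* **Step 1. Three sheets over $C_+$.** At each node $q$, choose coordinates $(u,v)$ on a bidisk $|u|,|v|\le2$ such that
$$\operatorname{conj}(u,v)=(\bar v,\bar u),\qquad C=\{uv=0\},$$
and such that the branch $v=0$ belongs to $C_+$. We take these bidisks small and disjoint. Trivialize $\mathcal O(d)$ on each of them so that $f=uv$.

By condition 1, there are integers $j_q\ge1$ with $\sum_q(j_q+2)=2N$. Choose polynomials $p_q$ of degrees $j_q$ as in §3.

Let $D$ be a closed disk in the interior of $C_+$ whose interior contains all the disks $\{v=0,\ |u|\le2\}$. Extend the trivializations of $\nu$ on these disks to a smooth trivialization over $D$. Extend the functions $u^2p_q(u)$ to a smooth function $H:D\to\mathbb C$ with no further zeros. For a small $\kappa>0$, define over $D$
$$
\{w_1,w_2\}=\{\pm\kappa\sqrt H\},\qquad w_3=1. \tag{5}
$$
The winding number of $H$ along $\partial D$ is $2N$. Hence $w_1$ and $w_2$ are single-valued near $\partial D$, and $w_1-w_2$ winds $N$ times. The loop $\psi|_{\partial D}$ stays near $0$ and represents $a^N$.

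On a thin collar of each $V$, take the sections associated to $W_V$. Let $\Sigma$ be the closure of the complement in $C_+$ of $D$ and these collars. It is a sphere with holes. By Lemma 3.3, $\psi$ represents on its oriented boundary circles the conjugacy classes of the $W_V$ and of $a^{-N}$. Condition 2 therefore says that $\psi$ extends to a smooth map $\Sigma\to\mathbb C\setminus\{0,1\}$.

Next we extend $w_1-w_2$. In a trivialization of $\nu$ over $C_+$, the real lines of $\nu$ turn along $\partial C_+$ by the total angle $\pi\deg\nu=\pi d^2$. Relative to these lines, $w_1-w_2$ turns along the collars by $\pi\sum e(W_V)$. So any extension of $w_1-w_2$ over $\Sigma$ has algebraically
$$
\tfrac12\Big(d^2+\sum_V e(W_V)\Big)-N
$$
zeros. This number vanishes by condition 3. Since $\Sigma$ is connected, there is an extension without zeros.

Finally, extend $w_2$ arbitrarily and put $w_3=w_2+(w_1-w_2)/\psi$. We obtain three smooth sections which are pairwise distinct over $\Sigma$ and agree with the given ones near $\partial\Sigma$.

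**Step 2. A nodal symplectic surface.** Let $C^\circ$ be the part of $C$ outside the bidisks $|u|,|v|<1/2$. Let $Z\subset\nu|_{C^\circ}$ be the union of the sheets of Step 1 and their conjugates. Over a neighbourhood of each point of $C^\circ$, it is a union of three smooth graphs. Its only singularities are the nodes of (3).

Choose an equivariant tubular neighbourhood map $\Phi$ from a neighbourhood of the zero section of $\nu|_{C^\circ}$ to $\mathbb{CP}^2$, compatible with the identification $df$. Such a map may be prescribed on disjoint pieces of $C^\circ$ and completed by an invariant partition of unity. We require that

- $\Phi(u,w)=(u,w/u)$ over the annuli $\{v=0,\ 1/2\le|u|\le2\}$;
- $\Phi$ is holomorphic near the finitely many points of $\mathbb RC$ over which $Z$ has a node.

For small $\varepsilon>0$, define $A_0$ to be $\Phi(\varepsilon Z)$ outside the bidisks $|u|,|v|\le1$, and $Q\cup B\cup\bar B$ from (4), with $p=p_q$, inside them. The definitions agree on the overlaps. Indeed, over $1/2\le|u|\le1$ the sheets (5) become $v=\pm\eta\sqrt{p_q(u)}$ and $v=\varepsilon/u$.

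Inside the bidisks, $A_0$ is a complex curve. Outside, its sheets converge in the $C^1$ topology to the complex curve $C$ as $\varepsilon\to0$. Thus, for small $\varepsilon$, it is an invariant immersed symplectic surface of degree $3d$. By Lemma 3.4, all its singularities are solitary nodes, and it is holomorphic near them.

**Step 3. The halves and the smoothing.** Let $A_0^+$ consist of

- the sheets $w_1,w_2$ over $C_+\cap C^\circ$;
- the conjugate of the sheet $w_3$ over $C_+\cap C^\circ$;
- in each bidisk, the curve $B$ and the half $|u|\le\sqrt\varepsilon$ of $Q$.

These pieces fit together. In the bidisks this follows from Step 2. Near a component $V$ with non-empty word, the conjugate of the graph of $\varphi^{-1}$ over $\operatorname{Im}x\ge0$ is the graph of $\varphi$ over $\operatorname{Im}x\le0$. So there $A_0^+$ consists of the whole graph of $\varphi$ and the half $\operatorname{Im}x\ge0$ of the sheet $w=0$.

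It follows that
$$A_0^+\cup\operatorname{conj}A_0^+=A_0,\qquad A_0^+\cap\operatorname{conj}A_0^+=\mathbb RA_0,$$
and that exactly one branch at each node lies in $A_0^+$.

Near a node, write $A_0=\{G=0\}$, where $G$ is real holomorphic and non-negative at real points. Replace this equation by $G=t\chi$. Here $\chi$ is an invariant real cut-off function equal to $1$ near the node, and $t>0$ is small. The new surface is holomorphic where $\chi=1$ and $C^1$-close to $A_0$ elsewhere.

We obtain a smooth invariant symplectic surface $A$ with a small oval in place of each node. The decomposition of $A_0$ gives a decomposition of $A$ into two halves with common boundary $\mathbb RA$. So $A$ is separating.

**Step 4. The signs.** Each $V$ is replaced by one or three parallel copies, together with small ovals. We may therefore choose the chessboard orientation for $A$ equal to that for $C$ away from $\mathbb RC$. Near $V$, the orientation for $C$ is given by $\sigma(V)\operatorname{sign}(w)\,dx\wedge dw$.

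(a) The circle $w=0$ is oriented by $dx$, so it keeps the sign $\sigma(V)$. In particular, the normalization $\sigma(J)=1$ is respected.

At a node of (3) we have $\varphi=\pm1$, and the branch lying in $A_0^+$ has slope $i\theta'\varphi$. By Lemma 3.1, the complex orientation of the new oval is counterclockwise exactly when $\theta'\varphi>0$. Its boundary orientation, induced from outside, is counterclockwise exactly when $\sigma(V)\varphi<0$. Hence its sign is $-\sigma(V)\operatorname{sign}\theta'$.

(b) The complex orientations of the circles $w_1,w_2,w_3$ are $dx,\ dx,\ -dx$. The boundary orientation is $\sigma(V)\,dx$ on the two extreme circles and $-\sigma(V)\,dx$ on the middle one. If $w_3$ is in the middle, all three signs are $\sigma(V)$. Otherwise exactly one is.

(c) Smoothing the node $q$ of $C$ gives a clockwise oval. So the chessboard orientation around $q$ is $\sigma(q)$ times the orientation of the $u$-plane. The oval $\mathbb RQ$ is oriented counterclockwise, and thus has sign $-\sigma(q)$. Inside it the chessboard orientation is reversed. The three clockwise ovals of Lemma 3.4 therefore have sign $-\sigma(q)$, and the fourth has sign $\sigma(q)$. ∎

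## 5. Construction of curves of degree $3d$ (proofs of Theorems 1.1 and 1.4)

We shall use the identities
$$
K_d=h+1,\qquad g_d=P+h+1,\qquad K_{3d}=d^2+h+1,\qquad g_{3d}=3g_d+3d^2-2. \tag{6}
$$

*Proof of Theorem 1.1.* In Lemma 3.2, contract all the $P$ positive ovals. Let $V_0,\dots,V_h$ be the negative ovals. Put
$$
Y=b^2ab,\qquad N=d^2-3h,
$$
$$
W_J=a^{d^2-2h},\qquad W_{V_0}=Y^h,\qquad W_{V_1}=\dots=W_{V_h}=c^3a .
$$
These words are admissible. We check the three conditions of Proposition 4.1.

Condition 1 holds because $2N-3P=(d^2+36d+27)/8>0$.

For condition 2, note that $Ya=b^2aba$ is conjugate to $b(ab)^2=bc^{-2}$. The inverse of the latter is $c^2b^{-1}=c^3a$. The identity
$$
Y^ha^h=\big(Y^{h-1}(Ya)Y^{1-h}\big)\cdots\big(Y(Ya)Y^{-1}\big)(Ya)
$$
now shows that $a^{-h}Y^{-h}$ is a product of $h$ conjugates of $c^3a$. The required factorization is
$$
a^N=a^{d^2-2h}\cdot\big(a^{-h}Y^{-h}\big)\cdot Y^h .
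$$

Condition 3 holds because $\sum e(W_V)=(d^2-2h)-2h-2h=2N-d^2$.

We now read off the complex scheme. By the rule following (3), the nodes of the word $c^3a$ are distributed as follows: those of the first, third and fourth letters lie on one side of the oval, and that of the second letter lies on the other. We choose the first side to be the interior. We do the same for $Y^h$, which is a cyclic shift of $(b^3a)^h$. Proposition 4.1 gives:

- along $J$, the pseudo-line and $d^2-2h$ outer empty ovals of sign $-1$;
- along $V_0$, an oval of sign $-1$ containing $2h$ ovals of sign $-1$ and $h$ of sign $1$, and also $h$ outer empty ovals of sign $-1$;
- along each of $V_1,\dots,V_h$, an oval of sign $-1$ containing two ovals of sign $-1$ and one of sign $1$, and also one outer empty oval of sign $-1$;
- at each node, an oval of sign $-1$ containing three ovals of sign $-1$ and one of sign $1$.

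An outer oval has sign $-1$ when it is negative, and an inner one when it is positive. So the complex scheme is (2). Each non-empty oval contains at least three empty ovals and no others, so there are no parallel ovals.

Finally, $r_0=1+2h+P$ and $l=d^2+7h+5P+1$. By (6), $s=d^2-2h-P$. Hence $r_0+s=d^2+1$ and $\Delta_0=h$. ∎

*Proof of Theorem 1.4.* In Lemma 3.2, contract $n$ negative ovals. Since $n\le h$, some negative oval $V_0$ remains. Put $N=s+n$ and $k=d^2-N$. Then $N$ is even, and $k$ is odd and positive. Let
$$
W_J=b^k,\qquad W_{V_0}=(ca)^ka^N,
$$
and let all other words be empty.

Condition 1 is the hypothesis $n\le2s$. Condition 2 holds because $ca=b^{-1}$. Condition 3 reads $d^2=2N-(N-k)$, which is true. In (b) we take three ovals of sign $1$ near each positive oval of $C$. Near each of the $h-n$ negative ovals with empty word, we take exactly one oval of sign $-1$.

By (6), the number of ovals of $A$ is
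$$
l=k+(2k+N+1)+5n+3(g_d-n-1)=g_{3d}-2s .
$$
The components of sign $-1$ are $V_0$, the $k$ ovals given by the letters $c$, one oval at each of the $n$ nodes, and the $h-n$ ovals just mentioned. Thus $r_1=k+h+1=K_{3d}-s-n$, that is, $\Delta_1=n$. ∎

## 6. Curves of any odd degree (proof of Theorem 1.3)

Write $m=3d+2j$ with $d\ge5$ odd and $j\in\{0,1,2\}$. For $j=0$ apply Theorem 1.1. For $j>0$ we add $2j$ lines to the curve $A$ of that theorem.

Let $L$ be the line of Lemma 3.2. The word $W_J$ has at least $d$ letters, so we can choose $\theta$ on $J$ so that a node of (3) lies over each point of $C\cap L$. We choose $\Phi$ so that it maps the fibres over these points into $L$. Then $L$ meets $A$ transversally in exactly $3d$ points, all real: $d$ on $J$, and two on each of $d$ small ovals. The curve $A$ is holomorphic near these points.

Take $2j$ generic real lines very close to $L$, and orient their real loci. Their union with $A$ has $6jd+\binom{2j}2\le4m$ double points. All are crossings of two real holomorphic branches. Smooth them in accordance with the orientations, using cut-off functions as in Step 3 of §4. Such a smoothing joins the chosen halves of the branches to each other (see [6], [16, §3.7]). The result is therefore a separating real pseudoholomorphic curve $A'$ of degree $m$, whose complex orientation is the induced one.

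Call an oval of $A'$ *old* if it is an oval of $A$ disjoint from $L$. There are $l(A)-d$ old ovals. Every other component contains an arc created at a double point, so there are at most $8m$ other components.

The number of added lines is even. Hence, outside a thin neighbourhood of $\mathbb RL$, the chessboard orientations of $A$ and $A'$ agree up to a global sign. So the signs of the old ovals are all preserved or all reversed. For some $i\in\{0,1\}$ we get
$$
r_i(A')\le r_0(A)+8m .
$$
Also,
$$
s(A')\le s(A)+\tfrac12(g_m-g_{3d}+d)\le s(A)+3m,\qquad K_m\ge K_{3d}.
$$
Thus $\Delta_i(A')\ge h-11m$.

The interior of an old oval is disjoint from $L$ and is not affected by the construction. Hence an old oval is not the outer oval of a parallel pair. It follows that at most $16m$ ovals of $A'$ belong to parallel pairs.

Swappings preserve the unoriented isotopy type, so any sequence of them reverses only ovals from this set. After any such sequence,
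$$
\Delta_i\ \ge\ h-27m\ \ge\ \frac{(m-4)^2-81}{72}-27m\ \ge\ \frac{m^2}{72}-28m. \qquad\blacksquare
$$
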